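# Weak Signal Asymptotics and the Exact Minimax Regret of Episodic Reinforcement Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first-order minimax regret of episodic tabular reinforcement learning. With $S$ states, $A$ actions and $H$ stages, the minimax regret over $n$ episodes is $(\Gamma^*+o(1))\sqrt n$, where $\Gamma^*=\max_M\Gamma(M)$. Here $\Gamma(M)$ is the value of a Brownian allocation game that depends on the environment $M$ only through its optimal occupancy measures and its one-step variances. A single sequence of algorithms attains $\Gamma(M)$ locally at every $M$, and no algorithm can do better throughout a neighborhood of any $M$. We make no assumption on gaps, reachability or noise levels. The proof extends the weak signal asymptotics of Kuang and Wager from bandits to experiments in which actions have lasting consequences. We also show that $\Gamma^*\le\sqrt{SAH}$ when the total reward of an episode is at most one. In large problems, this bound is within a factor of $2.22$ of the truth.

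*Keywords:* Diffusion approximation, Markov decision process, Minimax regret.

## 1 Introduction

In many sequential experiments each unit receives several actions, and early actions change the circumstances in which later ones are taken. A first-line therapy, for instance, determines which patients will need a rescue treatment. The standard model is the episodic Markov decision process (MDP), in which $n$ units pass one after another through $H$ stages, with $S$ states and $A$ actions per stage.

Worst-case theory for this model has concentrated on rates. Following the recent removal of the last logarithmic factors by Zamir et al. (2026), the minimax regret with stage rewards in $[0,1]$ is known to be of order $\sqrt{H^3SAn}$ for large $n$. A rate, however, cannot distinguish between algorithms whose regrets differ by a constant factor.

For one-stage experiments, Kuang and Wager (2024) developed a finer tool. They let differences between arms shrink like $1/\sqrt n$ and obtain a diffusion limit that describes regret with its constant. Their model leaves out lasting consequences of actions, and they identify this as a direction for further work. Three questions follow:

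- Does a multi-stage experiment have a diffusion limit, and which features of its dynamics survive in the limit?
- Does the minimax regret, divided by $\sqrt n$, converge, and to what?
- Can one algorithm achieve the optimal constant near every environment at once?

This paper answers all three. The main difficulty is uniformity. A local limit theorem presumes that the environment is already known up to $O(1/\sqrt n)$. A minimax algorithm must reach that position at a cost of $o(\sqrt n)$ from any starting point. This includes environments with gaps on many scales, with states of vanishing probability, and with vanishing noise.

### 1.1 Overview of Main Results

Section 3 identifies the limit experiment. It has one Brownian motion with unknown drift for each stage–state–action triple. The agent controls the rates at which these motions are observed, and the vector of rates must lie in the polytope of optimal occupancy measures. Theorem 1 shows that this game and the original experiment permit asymptotically the same regret profiles. All history-dependent algorithms are covered.

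Section 4 contains the main result. Theorem 2 shows that the value $\Gamma(M)$ of the game is the exact local minimax constant at every MDP $M$. One sequence of algorithms attains all of these constants, and the global minimax regret is asymptotic to $\sqrt n\max_M\Gamma(M)$.

Theorem 3 bounds the constant. With stage rewards in $[0,1]$, the minimax regret is at most $(1+o(1))\sqrt{H^3SAn}$. In large problems, the leading coefficient is at least $0.26$.

All limits in $n$ are taken with $S,A,H$ fixed. We characterize $\Gamma^*$ as the value of a game and do not obtain a closed form. Our algorithms establish attainability and are not computationally efficient.

### 1.2 Related Work

Diffusion limits for bandit algorithms were obtained by Kuang and Wager (2024), Fan and Glynn (2021), and Kalvit and Zeevi (2021). Hirano and Porter (2023) give asymptotic representations for batched experiments. The closest work in this line is by Adusumilli (2025, 2026), who characterizes local Bayes and minimax risk for bandits and proves a representation theorem for fully adaptive allocation. For $H=1$, our Theorem 1 is a result of the same kind. For two Gaussian arms, the minimax constant has been studied numerically (Kolnogorov, 2017). In these models the agent can sample any arm directly. In ours, unknown dynamics determine what can be sampled.

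In episodic reinforcement learning, Azar et al. (2017), Zanette and Brunskill (2019) and Zhang et al. (2023) give upper bounds that are optimal up to logarithms. Zamir et al. (2026) match the lower bound of Domingues et al. (2021) up to a constant factor. The one-step variances that appear in our limit are familiar from these analyses. Another literature fixes the environment and studies the coefficient of $\log n$ (Burnetas and Katehakis, 1997; Boone and Maillard, 2025). Those results are not uniform near ties, which is where the minimax regret is decided. To our knowledge, neither the existence nor the value of the limiting minimax constant was known.

Several of our tools are borrowed. The elimination stage uses horizon-dependent thresholds in the spirit of Audibert and Bubeck (2009) and Auer and Ortner (2010). The upper bound in Theorem 3 adapts the information-ratio method of Russo and Van Roy (2016), with the square-root potential of Lattimore and Szepesvári (2019); see also Bubeck and Sellke (2020). The lower bound applies an inequality of Garivier et al. (2019) to a variant of the construction of Domingues et al. (2021).

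## 2 Asymptotics for Multi-Stage Sequential Experiments

### 2.1 Episodic Markov Decision Processes

A *node* is a pair $z=(h,s)\in[H]\times[S]$. An *edge* is a pair $e=(z,a)$ with $a\in[A]$, and $\mathcal E$ denotes the set of edges. When $e$ and $z$ occur together, $z$ is the node of $e$.

**Definition 1 (Episodic Experiment).** An MDP is a family $M=(P_e)_{e\in\mathcal E}$, where $P_e$ is the joint law of a reward $R\in[0,1]$ and a next state $s'\in[S]$. Each episode starts at $z_0=(1,1)$. Taking action $a$ at $z=(h,s)$ produces a fresh draw from $P_{(z,a)}$ and leads to $(h+1,s')$. An algorithm $\mathcal A$ chooses each action, possibly at random, using everything observed so far. It knows $n,S,A,H$.

A random initial state can be modeled by one additional stage. We consider two classes of MDPs.

- In $\mathcal M_{\rm tot}$, the total reward collected from any node onward, under any policy, is at most $1$ almost surely.
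- In $\mathcal M_{\rm step}$, every reward is at most $1/H$. This is the usual model with stage rewards in $[0,1]$, divided by $H$.

The symbol $\mathcal M$ stands for either class. Let $w$ be the Wasserstein distance for the metric $|r-\tilde r|+\mathbf 1\{s'\ne\tilde s'\}$. Both classes are compact under the distance $\max_e w(P_e,\tilde P_e)$.

Let $\Pi$ be the finite set of deterministic Markov policies. Write $V^\pi$ for the value of $\pi$ and $x^\pi_e$ for the probability that $\pi$ uses edge $e$. The optimal value from $z$ is $V^*(z)$, and $V^*=V^*(z_0)$. Regret and minimax regret are

$$
\mathrm{Reg}_n(\mathcal A,M)=nV^*-\mathbb E[\text{total reward in } n \text{ episodes}],\qquad
\mathcal R_n(\mathcal U)=\inf_{\mathcal A}\sup_{M\in\mathcal U}\mathrm{Reg}_n(\mathcal A,M).
$$

For a function $v$ on nodes, let $v'$ denote its value at the next node, with $v'=0$ after stage $H$. We write $P_e[\cdot]$ for expectation under $P_e$, and $P_e(z')$ for the probability that $e$ leads to $z'$. Telescoping gives, for every $v$ and $\pi$,

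$$
V^\pi=v(z_0)+\sum_e x^\pi_e\,P_e\big[R+v'-v(z)\big].\tag{1}
$$

Let $g_e=V^*(z)-P_e[R+V^{*\prime}]\ge0$ be the gap of edge $e$. The limit experiment depends on $M$ only through

$$
\mathcal X(M)=\mathrm{conv}\{x^\pi:\ V^\pi=V^*\},\qquad \sigma_e^2(M)=\mathrm{Var}_{P_e}(R+V^{*\prime}).
$$

### 2.2 A Weak Signal Scaling

Let $\mathcal E^*$ be the set of edges that some optimal policy uses with positive probability.

**Definition 2 (Weak Signal Regime).** Suppose that $\sigma_e(M)>0$ for all $e$. For $\theta\in\mathbb R^{\mathcal E}$ vanishing outside $\mathcal E^*$, define $M_{n,\theta}$ by

$$
\frac{dP_e^{n,\theta}}{dP_e}=1+\frac{\theta_e}{\sigma_e^2\sqrt n}\Big(R+V^{*\prime}-P_e[R+V^{*\prime}]\Big).
$$

For large $n$ these densities are positive, so $M_{n,\theta}$ belongs to the same class as $M$. The perturbation can affect both rewards and transitions. It raises the mean of $R+V^{*\prime}$ by exactly $\theta_e/\sqrt n$. By (1), every policy that is optimal in $M$ satisfies

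$$
V^\pi(M_{n,\theta})=V^*(M)+\frac{\langle x^\pi(M),\theta\rangle}{\sqrt n}+O(1/n).\tag{2}
$$

All other policies remain suboptimal by an amount bounded away from zero.

## 3 The Diffusion Limit

**Definition 3 (Brownian Allocation Game).** Fix a polytope $\mathcal X\subset[0,1]^{\mathcal E}$ and a vector $\sigma$ with positive entries. For an unknown $\theta\in\mathbb R^{\mathcal E}$, let

$$
Y_e(q)=\theta_eq+\sigma_eW_e(q),
$$

where the $W_e$ are independent standard Brownian motions. The agent chooses allocations $x(t)\in\mathcal X$ for $t\in[0,1]$. By time $t$ it has observed each $Y_e$ up to $Q_e(t)=\int_0^tx_e(u)\,du$. A *$B$-step policy* chooses the allocation, possibly at random, at the times $0,1/B,\dots,(B-1)/B$, and holds it fixed in between. Its regret is

$$
\rho(\theta)=\varphi(\theta)-\mathbb E_\theta\langle Q(1),\theta\rangle,\qquad\varphi(\theta)=\max_{x\in\mathcal X}\langle x,\theta\rangle .
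$$

A *policy* is a $B$-step policy for some $B$. The value of the game is

$$
G(\mathcal X,\sigma)=\sup_\Lambda\ \inf_{\text{policies}}\int\rho(\theta)\,\Lambda(d\theta),
$$

where $\Lambda$ ranges over finitely supported priors.

**Example 1.** If $H=1$, then $\mathcal X(M)$ is the simplex over the tied best arms. The pair $(Q_e,Y_e(Q_e))$ has the form of the time-changed limit in Kuang and Wager (2024).

**Example 2.** Suppose two first-line treatments fail with probabilities $p_1$ and $p_2$, and a patient whose treatment fails receives one of two rescue treatments. Suppose all four regimes are optimal. If the first-line allocation is $(y,1-y)$, the rescue allocations must sum to $p_1y+p_2(1-y)$. The first decision thus controls how fast the agent can learn about the second.

**Theorem 1.** *Let $M\in\mathcal M$ have $\sigma_e(M)>0$ for all $e$, and consider the game $(\mathcal X(M),\sigma(M))$.*

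*(a) For every policy, there are algorithms $\mathcal A_n$ such that $\mathrm{Reg}_n(\mathcal A_n,M_{n,\theta})/\sqrt n\to\rho(\theta)$ for all $\theta$.*

*(b) Fix a finite set $\Theta$ of parameters and $\varepsilon>0$. For all large $n$ and every algorithm $\mathcal A$, there is a policy with*

$$
\rho(\theta)\le\mathrm{Reg}_n(\mathcal A,M_{n,\theta})/\sqrt n+\varepsilon\qquad\text{for all }\theta\in\Theta .
$$

The proof is in Appendix A.1. In the limit, the unknown law of each edge is reduced to one unknown scalar, and the dynamics become a known constraint on sampling rates.

## 4 Applications to Minimax Regret

### 4.1 The Exact Constant

For an arbitrary $M\in\mathcal M$, define

$$
\Gamma(M)=\lim_{\eta\downarrow0}G\Big(\mathcal X(M),\sqrt{\sigma^2(M)+\eta^2}\Big).
$$

By Lemma 1(i) in Appendix B, the limit is monotone. It equals $G(\mathcal X(M),\sigma(M))$ when all variances are positive.

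**Theorem 2.** *Fix $S,A,H$, and let $\mathcal M$ be $\mathcal M_{\rm tot}$ or $\mathcal M_{\rm step}$.*

*(a) For every $M\in\mathcal M$ and every neighborhood $\mathcal U$ of $M$ in $\mathcal M$,*

$$
\liminf_{n\to\infty}\mathcal R_n(\mathcal U)/\sqrt n\ge\Gamma(M).
$$

*(b) There is one sequence of algorithms $\mathcal A_n$ such that, for every $M\in\mathcal M$ and every sequence $M_n\to M$ in $\mathcal M$,*

$$
\limsup_{n\to\infty}\mathrm{Reg}_n(\mathcal A_n,M_n)/\sqrt n\le\Gamma(M).
$$

*(c) The function $\Gamma$ is upper semicontinuous, and*

$$
\lim_{n\to\infty}\frac{\mathcal R_n(\mathcal M)}{\sqrt n}=\Gamma^*(\mathcal M):=\max_{M\in\mathcal M}\Gamma(M).
$$

In part (b), the algorithms do not know $M$, and $M_n$ may converge arbitrarily slowly. If $M$ has a unique optimal occupancy measure, then $\Gamma(M)=0$. Regret of order $\sqrt n$ is therefore unavoidable only near ties.

The algorithm, described in Appendix A.2, spends a small fraction of its episodes eliminating actions. Every surviving edge is then of one of two kinds. If its node is visited often, its mean is known to within $O(1/\sqrt n)$, so it is in the weak signal regime. If its node is visited rarely, it contributes only a small multiple of $1/\sqrt n$ to (1) and can be ignored. The algorithm then estimates the Brownian game and plays a nearly minimax policy for it.

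### 4.2 Numerical Bounds

**Theorem 3.** *For every $M\in\mathcal M_{\rm tot}$,*

$$
\Gamma(M)\le2\max_{x\in\mathcal X(M)}\sum_e\sigma_e(M)\sqrt{x_e}\le\sqrt{SAH}.
$$

*Conversely, as $S,H\to\infty$ with $\log S=o(H)$, uniformly over $A\ge2$,*

$$
\Gamma^*(\mathcal M_{\rm tot})\ge(0.451-o(1))\sqrt{S(A-1)H},\qquad
\Gamma^*(\mathcal M_{\rm step})\ge(0.26-o(1))\sqrt{S(A-1)H}.
$$

The proof is in Appendix A.3. Table 1 compares these results with earlier ones.

| Source | Type | Limit of the bound divided by $\sqrt{H^3SAn}$ |
|---|---|---|
| Azar et al. (2017); Zhang et al. (2023) | upper | $+\infty$ |
| Zamir et al. (2026) | upper | a universal constant |
| Theorems 2 and 3 | upper | $1$ |
| Theorem 2 | exact | $\Gamma^*(\mathcal M_{\rm step})/\sqrt{SAH}$ |
| Theorems 2 and 3, large problems | lower | $0.26$ |
| Domingues et al. (2021) | lower | $1/(48\sqrt6)\approx0.0085$ |

*Table 1: Minimax regret as $n\to\infty$, with stage rewards in $[0,1]$.*

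## 5 Discussion

To first order, minimax reinforcement learning in the episodic tabular model is a Gaussian allocation problem over a known polytope. Any improved bound for that problem transfers to all MDPs through Theorem 2.

Several questions remain open. We do not know which MDPs maximize $\Gamma$, or whether $\Gamma^*/\sqrt{SAH}$ converges in large problems. Our compactness argument gives no rate of convergence in $n$, and an efficient algorithm with the optimal constant would be valuable. Average-reward problems, and models whose transitions are shared across stages, are not covered by our results.

## A Proofs of Main Results

*Terminology.* Unless stated otherwise, $C$ denotes a constant that depends only on $S,A,H$ and may change between occurrences. We write $\Theta_L=[-L,L]^{\mathcal E}$.

A *design* $D$ is a list $(x^\pi)_{\pi\in\Pi_0}$ of points of $[0,1]^{\mathcal E}$, with $\Pi_0\subset\Pi$, together with a positive vector $\sigma$. It defines the game in which $\mathcal X$ is the convex hull of the list. Let $G_{L,B}(D)$ be the infimum of $\sup_{\Theta_L}\rho$ over $B$-step policies.

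In a step with allocation $x$, divide the observed increment of $Y_e$ by $\sigma_e\sqrt{x_e/B}$. If $x_e=0$, use an independent standard normal variable instead. This gives a vector

$$
\xi\sim N\Big(\Big(\frac{\sqrt{x_e}\,\theta_e}{\sigma_e\sqrt B}\Big)_e,\ I\Big).\tag{3}
$$

Given the increments, the paths are Brownian bridges whose law does not involve $\theta$. Every policy can therefore be written in *standard form*: a randomized rule that maps past vectors $\xi$ to weights $\lambda$ on $\Pi_0$, and plays $x=\sum_\pi\lambda_\pi x^\pi$.

### A.1 Proof of Theorem 1

**Part (a).** Write the policy in standard form, with weights on the optimal policies of $M$. Use $B$ blocks of $k=\lfloor n/B\rfloor$ episodes. Within a block, draw the policy of each episode independently from the current weights $\lambda$. Apply Lemma 2 with

$$
v=V^*(\cdot\,;M),\qquad F=\mathcal E^*,\qquad\hat x=\sum_\pi\lambda_\pi x^\pi(M),\qquad\hat s=\tau=\sigma(M).
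$$

Its hypotheses hold because $M_{n,\theta}$ is within $O(n^{-1/2})$ of $M$. Pass its output to the policy, with independent standard normal coordinates outside $\mathcal E^*$.

The law of the sequence of weights then converges in total variation to its law in the game. The claim follows from (2), since the leftover episodes cost at most $B$.

**Part (b).** Let $D_0$ be the maximum of $\varphi(\theta)-\langle x,\theta\rangle$ over $\theta\in\Theta$ and $x\in\mathcal X$. Every policy has $\rho\le D_0$ on $\Theta$. We therefore only need to check those $\theta$ for which $\mathrm{Reg}_n(\mathcal A,M_{n,\theta})\le D_0\sqrt n$. The estimates below are uniform over such pairs $(\mathcal A,\theta)$.

Let $N_e$ be the total number of visits to $e$. The telescoping behind (1) applies to any algorithm. Together with (2), it gives

$$
\frac{\mathrm{Reg}_n}{\sqrt n}=\varphi(\theta)-\frac{\langle\mathbb EN,\theta\rangle}{n}+\frac{\sum_eg_e\,\mathbb EN_e}{\sqrt n}+O(n^{-1/2}).\tag{4}
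$$

In particular, $\sum_eg_e\mathbb EN_e=O(\sqrt n)$.

*Visit frequencies are close to $\mathcal X$.* Fix $B$, and cut the experiment into $B$ periods of $k=\lfloor n/B\rfloor$ episodes. Let $\nu^j$ be the vector of visit counts in period $j$, divided by $k$. Let $y^j$ be the point of $\mathcal X$ nearest to $\nu^j$.

By the usual linear description of occupancy measures, $\mathcal X$ consists of the nonnegative vectors $y$ that satisfy three conditions:

- $\sum_ay_{(z,a)}=\mathbf 1\{z=z_0\}$ at nodes of stage one;
- $\sum_ay_{(z,a)}=\sum_fy_fP_f(z)$ at all later nodes;
- $\sum_eg_ey_e=0$.

The vector $\nu^j$ satisfies the first condition exactly. It satisfies the second up to $o_P(1)$ by Chebyshev's inequality for martingales, and the third up to $o_P(1)$ by (4). By compactness, $\nu^j-y^j=o_P(1)$.

*Converting paths into samples.* Put $\bar x_e=\max_{x\in\mathcal X}x_e$ and $\beta=\min_{e\in\mathcal E^*}\bar x_e/(2B)$. Consider $\lceil\beta n\rceil$ independent draws from $P_e^{n,\theta}$. By Taylor expansion and the central limit theorem, their likelihood ratios against $P_e$ converge in law to those of one observation from $N(\beta\theta_e,\beta\sigma_e^2)$.

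For a finite parameter set, such weak convergence of experiments implies convergence in Le Cam's distance (Le Cam and Yang, 2000, Chapters 2–3). Hence there is a Markov kernel, not depending on $\theta\in\Theta$, that converts an increment of $Y_e$ of length $\beta$ into $\lceil\beta n\rceil$ draws with total variation error $o(1)$.

We use these kernels to fill a queue of samples for each $e\in\mathcal E^*$. Edges outside $\mathcal E^*$ have known laws and are simulated exactly. At most $|\mathcal E|/\beta$ conversions occur, so all queues can be coupled to equal true samples with probability $1-o(1)$.

*The policy.* Let $J$ be the number of vertices of $\mathcal X$, and take $B>2J$. In its first $2J$ steps, the policy plays each vertex twice. In step $2J+j$, it runs period $j$ of $\mathcal A$ on the queues and then plays $y^j$. If a queue runs out, it plays arbitrarily from then on.

Before period $j$, the supply of samples for $e\in\mathcal E^*$ is at least

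$$
\frac nB\Big(2\bar x_e+\sum_{i<j}y^i_e\Big)-\beta n .
$$

With true samples, the demand through the end of period $j$ is at most

$$
\frac nB\Big(\bar x_e+\sum_{i<j}y_e^i\Big)+o_P(n).
$$

The difference is at least $\beta n-o_P(n)$. So, with probability $1-o(1)$, no queue runs out and the simulated run agrees with a true run. Each term $\varphi(\theta)-\langle y^j,\theta\rangle$ is nonnegative, and therefore

$$
\rho(\theta)\le\frac{2JD_0}B+\frac1B\sum_{j=1}^B\mathbb E\big[\varphi(\theta)-\langle y^j,\theta\rangle\big]+o(1)\le\frac{2JD_0}B+\frac{\mathrm{Reg}_n}{\sqrt n}+o(1).
$$

The last step uses (4). Taking $B>4JD_0/\varepsilon$ completes the proof. ∎

### A.2 Proof of Theorem 2

For small $\omega>0$, let $M^\omega$ be obtained from $M$ by replacing each reward $R$ with $(1-\omega)R+\omega\zeta/H$. Here $\zeta\in\{0,1\}$ is a fresh fair coin. Then $M^\omega$ belongs to $\mathcal M$, lies within distance $\omega$ of $M$, and has $\mathcal X(M^\omega)=\mathcal X(M)$.

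Set $\eta=\omega/(2H(1-\omega))$. The variances of $M^\omega$ are $(1-\omega)^2(\sigma_e^2(M)+\eta^2)$. By Lemma 1(i),

$$
\frac{\Gamma(M^\omega)}{1-\omega}=G\Big(\mathcal X(M),\sqrt{\sigma^2(M)+\eta^2}\Big)\ \downarrow\ \Gamma(M)\qquad\text{as }\omega\downarrow0.\tag{5}
$$

#### A.2.1 The lower bound

For small $\omega$, the MDP $M^\omega$ lies in the interior of $\mathcal U$ and has positive variances. Fix a finitely supported prior for its game. Coordinates outside $\mathcal E^*$ play no role, so we may set them to zero. For large $n$, all corresponding weak signal perturbations of $M^\omega$ lie in $\mathcal U$.

By Theorem 1(b), $\liminf\mathcal R_n(\mathcal U)/\sqrt n$ is at least the Bayes regret of the prior. The supremum over priors is $\Gamma(M^\omega)$. Letting $\omega\downarrow0$ and using (5) proves part (a).

#### A.2.2 The algorithm

We define an algorithm $\mathcal A_{n,\omega}$ for each small fixed $\omega$. Put $L=\omega^{-4}$ and $B=\lceil\omega^{-5}\rceil$. Let $m_*$ be the largest power of two not exceeding $\omega^2n$. We take $n$ large enough that $\omega^6n\ge1$.

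**Elimination stage.** The algorithm keeps a set $\mathcal K$ of active edges, initially $\mathcal E$. Let $\Pi(\mathcal K)$ be the set of policies that choose an active edge at every node. For $m=1,2,4,\dots,m_*$, it runs the following phase.

1. Play $m$ episodes, with policies drawn independently and uniformly from $\Pi(\mathcal K)$.
2. From this phase alone, compute node counts $N_z$ and empirical laws $\hat P_e$. Give unvisited edges an arbitrary fixed law.
3. By backward induction, compute $\hat U_e=\hat P_e[R+\hat V']$ and $\hat V(z)=\max_{a:(z,a)\in\mathcal K}\hat U_{(z,a)}$.
4. Delete every edge with $\hat V(z)-\hat U_e>t_m(1+N_z)^{-1/2}$, where $t_m=(n/m)^{1/8}$.

Every node retains at least one active edge.

**Allocation stage.** Use the estimates from the last phase and the final set $\mathcal K$. Call $z$ *frequent* if $N_z\ge\omega^6n$, and *rare* otherwise. Let $F$ be the set of active edges at frequent nodes.

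Form a design $\hat D$ from the occupancy vectors $\hat x^\pi$, $\pi\in\Pi(\mathcal K)$, of the empirical MDP, and from the noise levels

$$
\tau_e^2=\hat s_e^2+\eta^2,\qquad\hat s_e^2=\mathrm{Var}_{\hat P_e}(R+\hat V').
$$

Choose a $B$-step policy in standard form whose regret in $\hat D$ is at most $G_{L,B}(\hat D)+\omega$ on $\Theta_L$. The possible designs lie in a compact set. By Lemma 1(ii), the policy can thus be selected measurably from a finite list fixed in advance.

Divide the remaining episodes into $B$ blocks of $k$ episodes, leaving fewer than $B$ over. In each block, draw policies independently from the current weights $\lambda$. Apply the transformation of Lemma 2 with $v=\hat V$ and $\hat x=\sum_\pi\lambda_\pi\hat x^\pi$. Pass the output to the policy, with independent standard normal coordinates outside $F$.

**Proposition 4.** *For all sufficiently small $\omega$, depending only on $S,A,H$, and every sequence $M_n\to M$ in $\mathcal M$,*

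$$
\limsup_{n\to\infty}\frac{\mathrm{Reg}_n(\mathcal A_{n,\omega},M_n)}{\sqrt n}\le\frac{\Gamma(M^\omega)}{1-\omega}+C\sqrt\omega .
$$

We prove this in the next two subsections. There, quantities written without an argument refer to the true MDP $M_n$.

#### A.2.3 Analysis of the elimination stage

Consider a phase of length $m$ with active set $\mathcal K$, and condition on the past. Let $u_z$ be the probability that an episode of this phase visits $z$, and put $\epsilon_z=(1+mu_z)^{-1/2}$. Each active edge at $z$ is used with probability at least $u_z/A$. Moreover,

$$
x_e^\pi\le A^Hu_z\quad\text{for }\pi\in\Pi(\mathcal K),\qquad u_z\epsilon_z\le\sqrt{u_z/m}\le m^{-1/2}.\tag{6}
$$

Let $\Xi\ge1$ be the smallest number such that, for all active edges and all nodes,

$$
w(\hat P_e,P_e)\le\Xi\epsilon_z,\qquad\Xi^{-1}\epsilon_z\le(1+N_z)^{-1/2}\le\Xi\epsilon_z.\tag{7}
$$

Each moment of $\Xi$ is bounded by a constant depending only on its order and on $S,A,H$. To see this, note that given the count $N_e$, the observations at $e$ are independent draws from $P_e$. The Dvoretzky–Kiefer–Wolfowitz inequality, applied to $R+2s'$, shows that $\sqrt{1+N_e}\,w(\hat P_e,P_e)$ has uniformly sub-Gaussian tails. For a binomial variable $N$, Chernoff bounds show that $(1+N)/(1+\mathbb EN)$ and its reciprocal have uniformly bounded moments. Hölder's inequality combines these facts.

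Let $V^{\mathcal K}(z)$ and $U_e^{\mathcal K}$ be the true optimal node and edge values when only active edges are allowed. Write $V^{\mathcal K}=V^{\mathcal K}(z_0)$. We claim that, for active $e$,

$$
|\hat U_e-U_e^{\mathcal K}|+|\hat V(z)-V^{\mathcal K}(z)|\le C\,\Xi\,\epsilon_z.\tag{8}
$$

Indeed,

$$
|\hat U_e-U_e^{\mathcal K}|\le Cw(\hat P_e,P_e)+\sum_{z'}P_e(z')\,|\hat V(z')-V^{\mathcal K}(z')|.
$$

Since $u_{z'}\ge P_e(z')u_z/A$, we have $P_e(z')\epsilon_{z'}\le\sqrt{AP_e(z')}\,\epsilon_z$. Backward induction over the stages gives (8).

Let $\mathcal K^+$ be the active set after deletion. By (7) and (8), each surviving edge satisfies $V^{\mathcal K}(z)-U_e^{\mathcal K}\le Ct_m\Xi\epsilon_z$. Applying (1) with $v=V^{\mathcal K}(\cdot)$, and then (6), gives

$$
V^{\mathcal K}-V^\pi\le Ct_m\Xi\,m^{-1/2}\qquad\text{for all }\pi\in\Pi(\mathcal K^+).\tag{9}
$$

Again by (7) and (8), an edge with $U_e^{\mathcal K}=V^{\mathcal K}(z)$ can be deleted only if $C\Xi^2>t_m$. If no such edge is deleted, then $V^{\mathcal K^+}=V^{\mathcal K}$. Using (9) and the nineteenth moment of $\Xi$,

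$$
\mathbb E\big[V^{\mathcal K}-V^{\mathcal K^+}\big]\le Ct_mm^{-1/2}\,\mathbb E\big[\Xi\,\mathbf 1\{C\Xi^2>t_m\}\big]\le Cm^{-1/2}t_m^{-8}=C\sqrt m/n .
$$

Summing over phases, every active set that occurs satisfies

$$
\mathbb E\big[V^*-V^{\mathcal K}\big]\le C\omega/\sqrt n.\tag{10}
$$

By (9) and (10), the expected regret of the elimination stage is at most

$$
1+C\sum_m m\big(\omega/\sqrt n+t_mm^{-1/2}\big)\le1+C\omega^{3/4}\sqrt n.\tag{11}
$$

#### A.2.4 Analysis of the allocation stage

From now on, $\Xi$, $u_z$ and $\epsilon_z$ refer to the last phase. Its initial active set is $\mathcal K^-$, and $\mathcal K$ is the final one. We have $m_*\ge\omega^2n/2$ and $t_{m_*}\le C\omega^{-1/4}$. By (10), measuring regret against $V^{\mathcal K}$ rather than $V^*$ changes it by at most $C\omega\sqrt n$.

Let $\Omega=\{\Xi\le\omega^{-1/8}\}$. By (9) and the moment bounds, the complement of $\Omega$ contributes at most

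$$
C\omega^{-5/4}\sqrt n\;\mathbb E[\Xi\,\mathbf 1_{\Omega^c}]\le C\omega^{3/4}\sqrt n\tag{12}
$$

to this regret. We now condition on an outcome of the elimination stage that lies in $\Omega$.

*Step 1: reduction to a bounded local parameter.* Put $\mu_e=P_e[R+\hat V'-\hat V(z)]$. For $e\in\mathcal K$, the deletion rule and (7) give

$$
|\mu_e|\le C\omega^{-1/4}\Xi\epsilon_z .
$$

At a frequent node, $\epsilon_z\le\Xi\omega^{-3}/\sqrt n$. Hence $\sqrt n|\mu_e|\le C\omega^{-7/2}\le L$ for $e\in F$, provided $\omega$ is small.

At a rare node, (6) and (7) give

$$
u_z\epsilon_z\le\Xi\sqrt{1+N_z}/m_*\le C\Xi\omega/\sqrt n .
$$

Consequently, for every $\pi\in\Pi(\mathcal K)$,

$$
\sum_{e\notin F}x_e^\pi|\mu_e|\le C\omega^{3/4}\Xi^2/\sqrt n\le C\sqrt{\omega/n}.
$$

Define $\vartheta_e=\sqrt{kB}\,\mu_e$ for $e\in F$, and $\vartheta_e=0$ otherwise. Then $\vartheta\in\Theta_L$.

Coupling the true and empirical chains stage by stage gives, for $\pi\in\Pi(\mathcal K)$,

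$$
|\hat x_e^\pi-x_e^\pi|\le\sum_fx_f^\pi\,w(\hat P_f,P_f)\le C\Xi m_*^{-1/2}=O(n^{-1/2}).\tag{13}
$$

Here and below, $O(\cdot)$ and $o(\cdot)$ may depend on $\omega$ but are uniform on $\Omega$. Applying (1) with $v=\hat V$, we obtain

$$
\sqrt{kB}\,(V^{\mathcal K}-V^\pi)\le\max_{\tilde\pi\in\Pi(\mathcal K)}\langle\hat x^{\tilde\pi},\vartheta\rangle-\langle\hat x^\pi,\vartheta\rangle+C\sqrt\omega+o(1).\tag{14}
$$

*Step 2: reduction to the estimated game.* For $e\in F$ we have $w(\hat P_e,P_e)=O(n^{-1/2})$. So $\hat s_e^2$ is within $O(n^{-1/2})$ of $\mathrm{Var}_{P_e}(R+\hat V')$. With (13), this verifies the hypotheses of Lemma 2, uniformly in the weights.

The law of the chosen weights is therefore within $o(1)$, in total variation, of their law in the game $\hat D$ with parameter $\vartheta$. By (14), the conditional regret of this stage against $V^{\mathcal K}$ is at most

$$
\sqrt n\,\big(G_{L,B}(\hat D)+C\sqrt\omega+o(1)\big).\tag{15}
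$$

*Step 3: comparison with the game of $M$.* By (9) and (10),

$$
\mathbb E\max_{\pi\in\Pi(\mathcal K)}(V^*-V^\pi)\to0 .
$$

Policy values are continuous in the MDP, and $\Pi$ is finite. Hence, with probability tending to one, every policy in $\Pi(\mathcal K)$ is optimal for $M$. We work on the intersection of this event with $\Omega$. There are finitely many possible pairs $(\mathcal K^-,\mathcal K)$, so we may fix one.

By (13), $\hat x^\pi\to x^\pi(M)$ for $\pi\in\Pi(\mathcal K)$. Suppose that such a policy $\pi$ reaches $z$ with positive probability in $M$. Then $u_z$ is bounded away from zero by (6), so $\epsilon_z\to0$. We also have

$$
V^\pi(z;M_n)\le V^{\mathcal K^-}(z;M_n)\le V^*(z;M_n).
$$

Both ends tend to $V^*(z;M)$, because $\pi$ is optimal in $M$ and reaches $z$. By (8), $\hat V(z)\to V^*(z;M)$.

Now let $x_e^\pi(M)>0$. By (7), $\hat P_e\to P_e(M)$. The preceding argument applies to every successor of $e$ that has positive probability under $P_e(M)$. Hence $\hat s_e\to\sigma_e(M)$. If instead $x_e^\pi(M)=0$, then $\hat x_e^\pi/\tau_e^2\to0$, since $\tau_e\ge\eta$. In both cases,

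$$
\frac{\hat x_e^\pi}{\tau_e^2}\to\frac{x_e^\pi(M)}{\sigma_e^2(M)+\eta^2}.
$$

The convex hull of $\{x^\pi(M):\pi\in\Pi(\mathcal K)\}$ is the face of $\mathcal X(M)$ on which all coordinates outside $\mathcal K$ vanish. Indeed, an optimal policy whose occupancy vector is supported on $\mathcal K$ can be changed at unvisited nodes so as to lie in $\Pi(\mathcal K)$. Parts (ii), (iii) and (iv) of Lemma 1, followed by (5), give

$$
G_{L,B}(\hat D)\le\frac{\Gamma(M^\omega)}{1-\omega}+C\omega+o(1).
$$

Since $G_{L,B}(\hat D)\le CL$ always, the exceptional event contributes $o(1)$ to its expectation. Combining this with (10), (11), (12) and (15) proves Proposition 4. ∎

#### A.2.5 Conclusion

Write $f_{n,\omega}(M)=\mathrm{Reg}_n(\mathcal A_{n,\omega},M)/\sqrt n$.

*Upper semicontinuity.* Let $M_j\to M$, and fix $\omega$. By part (a), there are increasing integers $n_j$ and MDPs $\tilde M_j$ within $1/j$ of $M_j$ such that $f_{n_j,\omega}(\tilde M_j)\ge\Gamma(M_j)-1/j$. Proposition 4 gives

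$$
\limsup_j\Gamma(M_j)\le\Gamma(M^\omega)/(1-\omega)+C\sqrt\omega .
$$

By (5), the right side tends to $\Gamma(M)$ as $\omega\downarrow0$. Thus $\Gamma$ is upper semicontinuous, and it attains its maximum on every nonempty closed set.

*One sequence of algorithms.* For closed $\mathcal C\subset\mathcal M$, Proposition 4 and compactness give

$$
\limsup_n\sup_{\mathcal C}f_{n,\omega}\le a_\omega(\mathcal C):=\sup_{M\in\mathcal C}\frac{\Gamma(M^\omega)}{1-\omega}+C\sqrt\omega .
$$

Since $M^\omega$ is within $\omega$ of $M$, upper semicontinuity implies $\limsup_{\omega\downarrow0}a_\omega(\mathcal C)\le\max_{\mathcal C}\Gamma$.

Let $\mathcal C_1,\mathcal C_2,\dots$ enumerate the closed balls with rational radii and centers in a countable dense set. Take $\omega_j\downarrow0$. Choose increasing $n_j$ such that

$$
\sup_{\mathcal C_i}f_{n,\omega_j}\le a_{\omega_j}(\mathcal C_i)+1/j\qquad\text{for all }i\le j,\ n\ge n_j .
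$$

Set $\mathcal A_n=\mathcal A_{n,\omega_j}$ for $n_j\le n<n_{j+1}$. Then, for every $i$,

$$
\limsup_n\sup_{M\in\mathcal C_i}\mathrm{Reg}_n(\mathcal A_n,M)/\sqrt n\le\max_{\mathcal C_i}\Gamma .
$$

Applying this to shrinking balls that contain $M$ in their interior proves part (b). Applying it to a ball equal to $\mathcal M$, and using part (a), proves part (c). ∎

### A.3 Proof of Theorem 3

#### A.3.1 The upper bound

We show that every game satisfies

$$
G(\mathcal X,\sigma)\le2\max_{x\in\mathcal X}\Psi(x),\qquad\Psi(x)=\sum_e\sigma_e\sqrt{x_e}.\tag{16}
$$

Fix a finitely supported prior, and choose $x^*(\theta)\in\arg\max_{x\in\mathcal X}\langle x,\theta\rangle$. In this subsection, constants may depend on the game and on the support of the prior. They do not depend on $\delta=1/B$ or on the posterior.

At each step, the policy plays the posterior mean $p$ of $x^*$. Its conditional regret rate is $\sum_ed_e$, where $d_e$ is the posterior covariance of $x_e^*$ and $\theta_e$. If $p_e=0$, then $d_e=0$ and $p_e$ remains zero, so such edges can be omitted.

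Let $\gamma$ be the standard normal noise in (3). The step multiplies the posterior weight of $\theta$ by

$$
\exp\Big(\sqrt\delta\sum_f\frac{\sqrt{p_f}\,\theta_f\gamma_f}{\sigma_f}+O(\delta)\Big).
$$

Write the updated mean as $p_e(1+y_e)$. Then $1+y_e$ is the ratio of two averages of this factor. The numerator is taken under the posterior reweighted by $x_e^*/p_e$, and the denominator under the posterior itself. Hence, uniformly over posteriors,

$$
y_e=\sqrt\delta\sum_f\frac{\sqrt{p_f}\;\mathrm{Cov}(x_e^*,\theta_f)}{\sigma_f\,p_e}\,\gamma_f+O\big(\delta e^{C|\gamma|}\big).
$$

Posterior means form a martingale, so $\mathbb Ey_e=0$ given the past. The expansion also gives

$$
\frac{\delta d_e^2}{\sigma_e^2p_e}-C\delta^{3/2}\le\mathbb Ey_e^2\le C\delta,\qquad\mathbb E|y_e|^3\le C\delta^{3/2},
$$

where the first bound keeps only the term $f=e$. For $y\ge-1$,

$$
1+\frac y2-\frac{y^2}2\le\sqrt{1+y}\le1+\frac y2-\frac{y^2}8+\frac{y^3}{16}.
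$$

Let $\psi_i$ be the expectation of $\Psi(p)$ after $i$ steps. The last two displays and Jensen's inequality give $0\le\psi_i-\psi_{i+1}\le C\delta$, and

$$
\psi_i-\psi_{i+1}\ge\frac\delta8\,\mathbb E\sum_e\frac{d_e^2}{\sigma_e\sqrt{p_e}}-C\delta^{3/2}.
$$

Let $r_i=\mathbb E\sum_ed_e$ be the regret rate after $i$ steps. By the Cauchy–Schwarz inequality,

$$
\delta r_i^2\le\delta\,\psi_i\,\mathbb E\sum_e\frac{d_e^2}{\sigma_e\sqrt{p_e}}\le8\psi_i(\psi_i-\psi_{i+1})+C\delta^{3/2}\le4(\psi_i^2-\psi_{i+1}^2)+C\delta^{3/2}.
$$

The Bayes regret therefore satisfies

$$
\sum_i\delta r_i\le\Big(\sum_i\delta r_i^2\Big)^{1/2}\le\big(4\psi_0^2+C\sqrt\delta\big)^{1/2}.
$$

Letting $B\to\infty$ proves (16).

The first inequality of the theorem follows by letting $\eta\downarrow0$ in the definition of $\Gamma$. For the second, let $\pi$ be optimal. Its total reward minus $V^*$ is a sum of martingale differences with conditional variances $\sigma_e^2$. Thus $\sum_ex_e^\pi\sigma_e^2$ is the variance of a variable in $[0,1]$, which is at most $1/4$. This bound extends to $\mathcal X(M)$ by linearity. Cauchy–Schwarz then gives $\Psi(x)\le\sqrt{SAH}/2$.

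#### A.3.2 The lower bound

Let $d=\lceil\log_A(S-2)\rceil$. Call the states $1,\dots,S-2$ *ready*. The other two states, *good* and *bad*, are absorbing.

During the first $d$ stages, transitions among ready states are deterministic. They are arranged so that any ready state can be reached at stage $d+1$. At a ready state in stages $d+1,\dots,H-1$, action $1$ keeps the state unchanged. Every other action there is a *trial edge*, which leads to the good and bad states with equal probability.

The reward at stage $h$ is $b_h$ in the good state, $0$ in the bad state, and $b_h/2$ in a ready state. We take $b=(0,\dots,0,1)$ for $\mathcal M_{\rm tot}$, and $b_h=1/H$ for $\mathcal M_{\rm step}$.

All policies have value $1/2$. An episode uses at most one trial edge, and each trial edge is used with probability one by some policy. A trial edge at stage $h$ has $\sigma_e=\frac12\sum_{j>h}b_j$.

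Let $\bar\sigma^2$ be the sum of $\sigma_e^2$ over trial edges. It is asymptotic to $S(A-1)H/4$ for $\mathcal M_{\rm tot}$, and to $S(A-1)H/12$ for $\mathcal M_{\rm step}$. Put $\alpha_e=\sigma_e^2/\bar\sigma^2$. Then

$$
\alpha:=\max_e\alpha_e\le\frac1{(S-2)(A-1)}\to0 .
$$

Consider the game with variances $\sigma^2+\eta^2$, for any $\eta>0$. The prior selects trial edge $e$ with probability $\alpha_e$, sets $\theta_e=\Delta$, and sets all other coordinates to zero. Write $\mathbb E_e$ for expectation under this parameter and $\mathbb E_0$ for expectation under $\theta=0$. Given a policy, define

$$
p(t)=\sum_e\alpha_e\,\mathbb E_ex_e(t),\qquad q(t)=\sum_e\alpha_e\,\mathbb E_0x_e(t)\le\alpha .
$$

Its Bayes regret is $\Delta\int_0^1(1-p(t))\,dt$.

Let $\mathrm{kl}$ denote the Bernoulli relative entropy. For any $[0,1]$-valued statistic $Z$, we have $\mathrm{kl}(\mathbb E_PZ,\mathbb E_{\tilde P}Z)\le\mathrm{KL}(P\|\tilde P)$ (Garivier et al., 2019, Lemma 1). Together with the joint convexity of $\mathrm{kl}$, this gives

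$$
\mathrm{kl}(q(t),p(t))\le\sum_e\alpha_e\frac{\Delta^2\,\mathbb E_0Q_e(t)}{2\sigma_e^2}\le\frac{\Delta^2t}{2\bar\sigma^2}.
$$

Let $\mathsf h$ be the binary entropy. For $q\le\alpha\le1/2$,

$$
\mathrm{kl}(q,p)\ge(1-\alpha)\log\frac1{1-p}-\mathsf h(\alpha).
$$

Choose $\Delta=1.6\,\bar\sigma\sqrt{1-\alpha}$. The Bayes regret is then at least

$$
e^{-\mathsf h(\alpha)/(1-\alpha)}\,\Delta\int_0^1e^{-1.28t}\,dt\ge(0.902-o(1))\,\bar\sigma,
$$

because $1.25(1-e^{-1.28})>0.902$. This bound does not depend on $\eta$. Finally, $0.902/2=0.451$ and $0.902/\sqrt{12}>0.26$. ∎

## B Technical Lemmas

**Lemma 1 (Properties of the Game).**

*(i) $G(\mathcal X,c\sigma)=cG(\mathcal X,\sigma)$ for $c>0$, and $G$ is nondecreasing in each $\sigma_e$.*

*(ii) Suppose two designs with the same index set satisfy $|x_e^\pi-\tilde x_e^\pi|\le\gamma$ and $|x_e^\pi/\sigma_e^2-\tilde x_e^\pi/\tilde\sigma_e^2|\le\gamma$ for all $\pi,e$, where $\gamma\le1$. Then the regrets of any policy in standard form in the two designs differ by at most $C(L+L^2)\sqrt\gamma$ on $\Theta_L$.*

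*(iii) For a design $D$ with hull $\mathcal X$ and noise vector $\sigma$, we have $G_{L,B}(D)\le G(\mathcal X,\sigma)+CL/B$.*

*(iv) If $\mathcal X_{\mathcal K}=\{x\in\mathcal X:x_e=0\text{ for all }e\notin\mathcal K\}$ is nonempty, then $G(\mathcal X_{\mathcal K},\sigma)\le G(\mathcal X,\sigma)$.*

*Proof.* (i) Homogeneity follows by rescaling $\theta$ and $Y$. Monotonicity holds because the agent can add independent Brownian noise to its observations.

(ii) For any weights, the means in (3) differ by at most $L\sqrt{\gamma/B}$ in each coordinate. The relative entropy between the two complete runs is thus at most $CL^2\gamma$. The loss of a sequence of weights is bounded by $CL$, and it differs between the designs by at most $CL\gamma$. Pinsker's inequality gives the claim.

(iii) Let $J\le|\Pi|$ be the number of points in the design. We may assume $B>J$, since regret is always at most $CL$. Given any policy, with any number of steps, we emulate it by a $B$-step policy.

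The first $J$ steps play each point of the design once. Step $J+j$ runs the given policy over the interval $[(j-1)/B,j/B]$, using paths already observed. It then plays that policy's average allocation over the interval. This is feasible because the observed path of $Y_e$ is at least $\max_\pi x_e^\pi/B$ longer than the portion consumed before the step. On $\Theta_L$, the regret increases by at most $CL/B$.

Every finitely supported prior on $\Theta_L$ therefore has $B$-step Bayes regret at most $G+CL/B$. The regret vectors of $B$-step policies form a convex set, since policies may randomize. The minimax theorem then gives the same bound for the minimax regret on each finite subset of $\Theta_L$. By the relative entropy calculation in (ii), regret functions are equicontinuous on $\Theta_L$. Taking finer and finer subsets proves the claim.

(iv) Fix a finitely supported prior. Constants in this part may depend on it and on the game. For large $b$, let $\theta^b$ be $\theta$ with every coordinate outside $\mathcal K$ replaced by $-b$. Choose a policy for $\mathcal X$ whose Bayes regret under the modified prior is at most $G(\mathcal X,\sigma)+1/b$. This is finite by (16).

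Write its allocation in step $j$ as $x^j=(1-a_j)y^j+a_j\tilde y^j$, with $a_j\in[0,1]$. Here $y^j\in\mathcal X_{\mathcal K}$, and $\tilde y^j$ is a mixture of vertices outside that face. Each such vertex has mass at least some $c>0$ outside $\mathcal K$. With $\varphi_{\mathcal K}$ denoting the maximum over the face,

$$
\varphi(\theta^b)-\langle x^j,\theta^b\rangle\ge\varphi_{\mathcal K}(\theta)-\langle y^j,\theta\rangle+a_j(cb-C).
$$

It follows that $\mathbb E\frac1B\sum_ja_j=O(1/b)$. It also follows that the allocations $y^j$ have Bayes regret at most $G(\mathcal X,\sigma)+1/b$ relative to the face.

In the game on $\mathcal X_{\mathcal K}$, run this policy but play $y^j$ in place of $x^j$. For $e\in\mathcal K$, pass it the standardized observations actually obtained. For $e\notin\mathcal K$, simulate them with the known drift $-b$. Since $(\sqrt{x^j_e}-\sqrt{y^j_e})^2\le a_j$, the relative entropy of the original run with respect to this one is $O(1/b)$. By Pinsker's inequality, the new policy has Bayes regret at most $G(\mathcal X,\sigma)+O(b^{-1/2})$. Let $b\to\infty$. ∎

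**Lemma 2 (Gaussian Blocks).** *Fix $B,L,C_0$ and $c>0$. Run $k$ episodes, with policies drawn independently from a distribution on $\Pi$ whose mean occupancy vector is $x$. Let $v$ be a function on nodes with values in $[0,H]$, and put*

$$
\mu_e=P_e[R+v'-v(z)],\qquad s_e^2=\mathrm{Var}_{P_e}(R+v'),\qquad\vartheta_e=\sqrt{kB}\,\mu_e .
$$

*Suppose that, for all $e$ in a set $F$, we have $|\vartheta_e|\le L$ and are given numbers $\hat x_e\in[0,1]$, $\hat s_e\ge0$ and $\tau_e$ with*

$$
|\hat x_e-x_e|+|\hat s_e^2-s_e^2|\le C_0k^{-1/2},\qquad\max(c,\hat s_e)\le\tau_e\le1/c .
$$

*Then there is a randomized transformation of the episodes, depending only on $v,F,\hat x,\hat s,\tau$, whose output is within $O(k^{-1/12})$ in total variation of*

$$
N\Big(\Big(\frac{\sqrt{\hat x_e}\,\vartheta_e}{\tau_e\sqrt B}\Big)_{e\in F},\ I\Big).
$$

*The implied constant depends only on $B,L,C_0,c,S,A,H$.*

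*Proof.* For one episode and $e\in F$, let

$$
Z_e=\mathbf 1\{e\text{ is used}\}\,(R+v'-v(z)).
$$

Then $\mathbb EZ_e=x_e\mu_e$ and $\mathbb EZ_e^2=x_e(s_e^2+\mu_e^2)$. Distinct edges of the same stage have $Z_eZ_f=0$. If $f$ belongs to a later stage than $e$, the Markov property gives

$$
\mathbb EZ_eZ_f=\mu_f\,\mathbb E\big[Z_e\mathbf 1\{f\text{ is used}\}\big]=O(k^{-1/2}).
$$

Thus $\mathrm{Cov}(Z)=\mathrm{diag}(\hat x_e\hat s_e^2)+O(k^{-1/2})$.

Put $\kappa=k^{-1/6}$. To $k^{-1/2}\sum_{i\le k}Z^{(i)}$, add an independent centered Gaussian vector with covariance

$$
\mathrm{diag}\big(\hat x_e(\tau_e^2-\hat s_e^2)+\kappa\big).
$$

Convolving any function with values in $[0,1]$ with this Gaussian produces a function whose third derivatives are $O(\kappa^{-3/2})$. Replace the bounded vectors $Z^{(i)}$, one at a time, by Gaussian vectors with the same mean and covariance, as in Lindeberg's method. This changes the law of the smoothed sum by $O(\kappa^{-3/2}k^{-1/2})$ in total variation.

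The resulting Gaussian law has all covariance eigenvalues at least $\kappa$. It is therefore within $O(k^{-1/2}/\kappa)$ of

$$
N\Big((\hat x_e\vartheta_e/\sqrt B)_e,\ \mathrm{diag}(\hat x_e\tau_e^2+\kappa)\Big).
$$

Finally, divide coordinate $e$ by $\sqrt{\hat x_e\tau_e^2+\kappa}$. The covariance of this last law becomes the identity. Its mean is within $O(\sqrt\kappa)$ of the target, because

$$
0\le\frac{\sqrt{\hat x_e}}{\tau_e}-\frac{\hat x_e}{\sqrt{\hat x_e\tau_e^2+\kappa}}\le\frac{\sqrt\kappa}{\tau_e^2}.
$$

The three errors sum to $O(k^{-1/12})$. ∎
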